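\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbb K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\cU}{\mathcal U}
\newcommand{\Int}{\operatorname{int}}

\begin{document}
\title[Critical points]{The minimal number of critical points of maps into spheres is unbounded in high codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\varphi(M,S^n)$ be the least number of critical points of a smooth map from a closed manifold $M$ to $S^n$. For each fixed pair of dimensions $m\geq 2n\geq 6$ we prove that $\varphi(M^m,S^n)$ takes arbitrarily large finite values on connected manifolds. When also $m\leq 3n-2$, it takes every non-negative integer value. The lower bounds hold for arbitrary isolated singularities. We also obtain $\varphi(S^6,S^3)=\infty$.

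\noindent MSC Class: 57R45, 57R70, 58K05.
\end{abstract}
\maketitle

\section{Motivation}
For a closed connected manifold $M^m$, let $\varphi(M,S^n)$ be the least number of critical points of a smooth map $M\to S^n$. Let $\varphi_c\geq\varphi$ be the same minimum over maps whose critical points are \emph{cone-like}, meaning that each has a neighborhood in its fiber homeomorphic to the cone over a closed manifold.

In small codimension these invariants take few values. Extending work with Andrica \cite{AF}, Funar \cite{Fu2} obtained $\varphi_c\in\{0,1,\infty\}$ for $2\leq n\leq m\leq 2n-1$, apart from five exceptional pairs $(m,n)$. For three of these, namely $(4,3)$, $(8,5)$ and $(16,9)$, Funar, Pintea and Zhang \cite{FPZ} used the Hopf fibrations to realize arbitrarily large even values of $\varphi$. They left open whether, in other dimensions, the finite values of $\varphi$ are bounded in terms of $m$ and $n$.

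For $m\geq 2n$ and $m\geq 6$, Funar and Pintea \cite{FP} constructed manifolds with $0<\varphi(M,S^n)<\infty$, among them some with $\varphi=1$, and raised the problem of finding the set of values of $\varphi$. Their lower bounds are obstructions to fibering, and so give only $\varphi\geq 1$. To our knowledge no connected example with $2\leq\varphi(M,S^n)<\infty$ was known in this range.

Our purpose is to prove that the finite values of $\varphi(M^m,S^n)$ are \emph{unbounded for every pair $m\geq 2n\geq 6$}, and that \emph{all} values occur when $m\leq 3n-2$. In view of \cite{Fu2}, the threshold $m=2n$ is sharp for $\varphi_c$, outside the exceptional pairs.

The obstruction to merging critical points comes from the vanishing cycles of codimension one in the fiber. Those belonging to a single critical point are disjoint hypersurfaces, so that few of them can be essential. For $m\leq 3n-2$ it suffices to compare their ranks over $\Q$ and modulo $2$. For larger $m$ we have to force every map to have many such cycles. We do this with a fundamental group of cohomological dimension about $(m-2n)/(n-2)$, and the manifolds are built by alternating surgeries in one fiber with surgeries in all fibers.

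We do not decide whether every integer occurs when $m\geq 3n-1$, and our arguments do not apply to $n=2$.

\section{Constructions of manifolds with large finite $\varphi$ and statement of results}
Throughout, $d=m-n\geq n\geq 3$ and $I=[-1,1]$. Corners are rounded without comment. A map $f:M\to S^n$ is \emph{admissible} if it has finitely many critical points, all cone-like. If $U$ is a $d$-manifold, an embedding of a subset of $U\times S^n$ in $M$ is \emph{horizontal} if it identifies $f$ with the second projection. Open disks in $S^n$ are identified with $\R^n$, with coordinate $y$.

\subsection{A local model for surgery in one fiber}\label{local}
Fix $0\leq j\leq d-n$. Write the points of $\R^d$ as $(z,v,w)\in\R^j\times\R^n\times\R^{d-n-j}$ and set $\Omega=\{(z,v)\neq 0\}$. Suppose that $\Omega\times\R^n$ is horizontally embedded in $M$. For $s\in[0,1]$ consider the following subsets of $\R^d\times\R^n$:
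\begin{gather*}
\mathcal B=\{|(z,v)|\leq 2,\ |w|\leq 1,\ |y|\leq 1\},\qquad \mathcal R=\mathcal B\cap\{|(z,v)|\geq 1/4\},\\
\mathcal H_s=\mathcal B\cap\{|y-sv|^2+|w|^2\leq 1/4\}.
\end{gather*}
The set $\mathcal R\subset M$ is a tubular neighborhood of a framed sphere $S^{n+j-1}$ lying in a fiber. Let $M^+$ be the result of surgery on this sphere. Only a neighborhood of $\mathcal R$ in $\Omega\times\R^n$ will be used.

The set $\mathcal H_s$ is a handle of index $n+j$ with core $\{y=sv,\ w=0\}$. Its attaching region $\mathcal H_s\cap\partial\mathcal B$ lies in $\partial\mathcal R$. Attach it to $M\setminus\Int\mathcal R$ along this region, making no other identification, and call the result $M_s^\circ$. By the definition of surgery, $M_0^\circ$ is $M^+$ minus an open ball. The parallel copies of the core are affine slices through the interior of the convex body $\mathcal B$, so the attaching maps vary by an isotopy with $s$. Hence $M_1^\circ$ is also $M^+$ minus an open ball.

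\begin{lemma}\label{model}
Extend $f|_{M\setminus\Int\mathcal R}$ to $M_1^\circ$ by $f=y$ on $\mathcal H_1$. After a change in an arbitrarily thin collar of $\partial M_1^\circ$, this map extends smoothly to $M^+$ with at most one new critical point, which is cone-like.
\end{lemma}
\begin{proof}
The faces of $\partial M_1^\circ$ lie in $\{|y|=1\}$ and in the four hypersurfaces
\[|(z,v)|=1/4,\qquad |(z,v)|=2,\qquad |w|=1,\qquad |y-v|^2+|w|^2=1/4.\]
For each fixed $y$ these four are regular, and those which meet along $\partial M_1^\circ$ do so transversally. Thus the radial field of $\R^n$ lifts to a vector field pointing into $M_1^\circ$ along every face. Rounding the corners transversally to this field gives a sphere $S$ which bounds a ball in $M^+$.

The flow gives polar coordinates $tx$, $x\in S$, on this ball, such that $f(tx)=tf(x)$ for $t$ close to $1$. Put $f(tx)=\lambda(t)f(x)$, where $\lambda$ is flat at $0$, $\lambda'>0$ on $(0,1]$, and $\lambda(t)=t$ near $1$. This map is smooth. For $t>0$ the image of its differential is spanned by $f(x)$ and $df(T_xS)$, and is therefore $\R^n$. Its zero set is the cone over the manifold $S\cap f^{-1}(0)$.
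\end{proof}

\begin{remark}
The last step is the usual cone over a fibered link \cite{Loo,KN}. For $d=n$ the link is a three-component generalized Hopf link as in \cite{Fu,AHSS,FP}, and in general the monodromy is of the barbell type studied in \cite{BG}. What we need in addition is that $f$ remains the projection on the handle $\mathcal H_1$.
\end{remark}

\subsection{The manifolds $M_k$}\label{Mk}
Let $k\geq 1$. Start from the projection $S^d\times S^n\to S^n$, with $\Omega\subset\R^d\subset S^d$ and $j=0$. Apply Lemma \ref{model} over $k$ disjoint unit disks $D_1,\dots,D_k\subset S^n$ and call the result $M_k^+$. Here the fiber of $\mathcal H_1$ over $y$ is the ball $\Delta_y$ of radius $1/2$ centered at $(y,0)$.

For $1\leq l,\alpha\leq k$ put $\epsilon_{l\alpha}=+1$ if $l\leq\alpha$ and $\epsilon_{l\alpha}=-1$ otherwise. This matrix has rank $k$ over $\Q$ and rank $1$ over $\Z/2$. Choose $2k$ smooth maps $s_l^\pm:S^n\to\R^n\times 0\subset\R^d$, with pairwise distinct values at each point, such that near $D_\alpha$:
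\[ s_l^{\epsilon_{l\alpha}}(y)-y\ \text{ is a small constant},\qquad s_l^{-\epsilon_{l\alpha}}(y)\ \text{ is a constant of norm}>3.\]
If $d=n$, add one more pair $s_0^\pm$, both constant of norm $>3$ near each $D_\alpha$. Such maps exist because the configuration spaces of $\R^n$ are connected.

The graphs are disjoint framed sections of $M_k^+\to S^n$, where $s_l^{\epsilon_{l\alpha}}$ runs through the handle $\mathcal H_1$ over $D_\alpha$. In every fiber perform an orientable $0$-surgery on each pair $s_l^\pm$. We obtain a closed oriented manifold $M_k$ and an admissible map $f_k:M_k\to S^n$ with at most $k$ critical points. Its regular fiber is a connected sum of copies of $S^1\times S^{d-1}$, one for each $l$.

\subsection{Surgery along a thickening}
Let $C^c$ be a compact manifold and let $\partial C\times D^{m-c+1}$ be embedded in $M$. We denote by $M_C$ the manifold obtained by replacing it with $C\times S^{m-c}$. The trace of this \emph{surgery along $C$} is $(M\times I)\cup(C\times D^{m-c+1})$.

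For $c\leq d$, we say that $C$ is in \emph{good position} if we are given a horizontal embedding of
\[\cU=(\partial C\times\R^{d-c+1}\times E)\cup(O\times S^n).\]
Here $E\cong\R^n$ is an open disk in $S^n$, and $O\subset\partial C\times\R^{d-c+1}$ is an open set whose projection $O\to\partial C\subset C$ has a right homotopy inverse. The surgery is then performed on $\partial C\times 0\times 0$ with the product framing.

By a \emph{thickening} of a finite simplicial complex $Y$ we mean a compact parallelizable manifold which is simple homotopy equivalent to $Y$ and is built from handles of index at most $\dim Y$. The following will be proved in section \ref{reduction}.

\begin{proposition}\label{surgery}
Let $f:M\to S^n$ be admissible. Let $Y$ be a complex of dimension $i$, connected if $i\geq 1$. Let $C$ be a thickening of $Y$ in good position, of dimension $c=c_0+i(n-1)\leq d$.
\begin{enumerate}
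\item If $c_0\geq n$, then $M_C$ has an admissible map to $S^n$.
\item If $c_0=2$, $i\geq 1$ and $M_C$ is connected, then $M_C$ is obtained by surgery on two circles from a manifold $\widehat M$ which has an admissible map to $S^n$. Moreover $\pi_1(\widehat M)\cong\pi_1(M_C)*\Z*\Z$, and the circles generate the last two factors.
\end{enumerate}
In both cases the manifolds and the maps are unchanged outside $\cU$.
\end{proposition}

\subsection{The manifolds $M(g)$, where $m\geq 3n-1$}\label{Mg}
Assume $d\geq 2n-1$ and set
\[L=\left\lceil\frac{d-n}{n-2}\right\rceil\geq 2,\qquad e=d-L.\]
Write $a+L=2+i_+(n-1)$ with $1\leq a\leq n-1$, and put $i_-=L-1-i_+$ and $b=n+e-a$. Then $i_+\geq 1$, $i_-\geq 0$, and
\begin{equation}\label{num}
(L-1)(n-2)<d-n\leq L(n-2),\qquad d-1-b=(i_+-1)(n-1).
\end{equation}
The first inequality gives $e\geq n+(L-1)(n-3)\geq 2n-3$. In particular $a<e$ and $b>n$.

Let $W_0$ be the trace of the trivial surgery on $S^{a-1}\subset S^e$, and let $\Sigma_g$ be the closed oriented surface of genus $g\geq 1$. Set
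\[Z=\Sigma_g\times T^{L-2},\qquad N=\partial(W_0\times D^n)=(S^a\times S^b)\,\sharp\,(S^e\times S^n).\]
The product $Z\times N$ has dimension $m$. We first obtain it from a trivial bundle by two surgeries.

Choose a Morse function $\rho:W_0\to I$, equal to $\pm1$ on the two ends, with a single critical point. Near this point $\rho=|\zeta|^2-|\xi|^2$, where $(\xi,\zeta)\in\R^a\times\R^{e+1-a}$. Let $Y_+$ be the $i_+$-skeleton of a triangulation of $Z$ and $Y_-$ the dual $i_-$-skeleton. Choose a small function $h:Z\to\R$, with regular value $0$, such that $Z_\pm=\{\pm h\geq 0\}$ is a regular neighborhood of $Y_\pm$. In $W=Z\times W_0$ consider $F_0=\{h+\rho=0\}$ and
\[C_+=\{\zeta=0,\ |\xi|^2\leq h\}\cong Z_+\times D^a,\qquad C_-=\{\xi=0,\ |\zeta|^2\leq -h\}\cong Z_-\times D^{e+1-a}.\]
These are thickenings of $Y_\pm$, their boundaries lie in $F_0$, and
\[\dim C_+=2+i_+(n-1),\qquad \dim C_-=\big(d-(L-1)(n-2)\big)+i_-(n-1).\]
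Both dimensions are at most $d$, and $d-(L-1)(n-2)>n$ by \eqref{num}.

Use a product metric which is Euclidean in $(\xi,\zeta)$. The gradient of $h+\rho$ can vanish only where $\xi=\zeta=0$, and its flow expands $\zeta$ and contracts $\xi$. As in Morse theory, this flow presents $W$ as $F_0\times I$ with $C_+\times D^{e+1-a}$ attached at the top and $C_-\times D^a$ attached at the bottom. Therefore $Z\times N=\partial(W\times D^n)$ is obtained from
\[F_0\times S^n=\partial(F_0\times I\times D^n)\]
by surgeries along $C_+$ and $C_-$, over the two disjoint disks $E_\pm=\{\pm1\}\times\Int D^n$.

Let $\mathbf e$ denote a first basis vector. Lift $Y_+$ to $\partial C_+$ by $\xi=\sqrt h\,\mathbf e$, and lift $Y_-$ to $\partial C_-$ by $\zeta=\sqrt{-h}\,\mathbf e$. Let $O_\pm\subset F_0$ be small neighborhoods of the lifts. The lift of $Y_\pm$ avoids $\partial C_\mp$, so $C_+$ and $C_-$ are in good position with disjoint sets $\cU_\pm$. Apply Proposition \ref{surgery}(1) to $C_-$, and then Proposition \ref{surgery}(2) to $C_+$. The resulting manifold $\widehat M$ is, by definition, $M(g)$.

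We record one further property. Let $\tau\subset W_0$ be the trajectory which reaches the critical point along $\xi\in\R_+\mathbf e$. Choose a parallel copy $\delta$ of the unstable disk, disjoint from that disk and from $\tau$. Choose also a trajectory $\gamma$ which joins the two ends of $W_0$ and meets $\delta$ only at its endpoint. Then
\[A=\partial(\delta\times D^n)\cup\partial(\gamma\times D^n)\subset N\]
is homotopy equivalent to $S^b\vee S^n$. Its two spheres meet $S^a$ and $S^e$, respectively, once. The part of $Z\times N$ which comes from $\cU_+$ lies near the handle $C_+\times D^{e+1-a}$ and the trajectories through $O_+$. For $h$ and $O_+$ small, it projects into a small neighborhood in $W_0$ of the union of $\tau$ and the unstable disk. So it avoids $Z\times A$. To summarize:
\begin{itemize}
\item[(P1)] $M(g)$ is closed, connected and orientable, and has an admissible map to $S^n$.
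\item[(P2)] $\pi_1(M(g))=\pi_1(Z\times N)*\Z*\Z$, and surgery on two circles generating the last two factors gives $Z\times N$.
\item[(P3)] $Z\times A$ lies in the part common to $M(g)$ and $Z\times N$.
\end{itemize}

\subsection{Statement of results}
\begin{theorem}\label{main}
For all $m\geq 2n\geq 6$ and every $k$ there is a closed connected orientable manifold $M^m$ with
\[k\leq\varphi(M,S^n)\leq\varphi_c(M,S^n)<\infty.\]
\end{theorem}

This follows from two more precise statements.

\begin{theorem}\label{exact}
If $n\geq 3$ and $2n\leq m\leq 3n-2$, then for every $k\geq 1$
\[\varphi(M_k,S^n)=\varphi_c(M_k,S^n)=k.\]
\end{theorem}

\begin{theorem}\label{high}
If $n\geq 3$ and $m\geq 3n-1$, then
\[\frac{2g-9}{270}\leq\varphi(M(g),S^n)\leq\varphi_c(M(g),S^n)<\infty.\]
\end{theorem}

It is proved in \cite{FP} that $\varphi_c(S^6,S^3)=\infty$. Our preliminary lemma removes the restriction on the singularities.

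\begin{proposition}\label{spheres}
If $2n\leq m\leq 3n-3$, then $\varphi(S^m,S^n)=\infty$. In particular $\varphi(S^6,S^3)=\infty$.
\end{proposition}

\section{Proofs of Proposition \ref{spheres} and Theorem \ref{exact}}

\subsection{Preliminaries on arbitrary isolated singularities}\label{prelim}
Let $M$ be closed, connected and oriented, and let $f:M\to S^n$ have finite critical set $C(f)$. By adding small constants near the critical points, with a cut-off, we can make the critical values distinct without changing $C(f)$.

For $p\in C(f)$ let $V_p$ be the fiber through $p$, and let $X_p$ be the preimage of a small closed disk $D_p$ centered at $f(p)$. Let $X$ be the preimage of a closed disk $D$ containing all the $D_p$, and let $F$ be a regular fiber. Then $M=X\cup(F\times D^n)$, and $X$ is homotopy equivalent to the union of the $X_p$ along $F$. Thus
\[H_*(M,X)=H_{*-n}(F),\qquad H_*(X,F)=\bigoplus_p H_*(X_p,F).\]
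Coefficients are in a field $\K$ unless otherwise stated. We write $u\in H^n(M)$ for the pull-back of the generator of $H^n(S^n)$. It is Poincar\'e dual to $[F]$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item $F$ is connected, and the inclusions $F\subset X_p\subset X\subset M$ induce isomorphisms of fundamental groups.
\item $H_j(X_p,F)=0$ unless $n\leq j\leq d$, and $\dim H_d(X_p)$ does not depend on $\K$.
\item There is a decomposition $X_p=T\cup(Q\times D_p)$ along $\partial Q\times D_p$, where $Q\times D_p$ is horizontal and $T$ is connected and contained in a ball of $M$. For $P=F\cap T$ we have $H_*(X_p,F)=H_*(T,P)$, with any local coefficients, and likewise in cohomology.
\end{enumerate}
\end{lemma}
\begin{proof}
Each $V_p\setminus\{p\}$ is an oriented submanifold of codimension $n\geq 3$. By general position, removing $V_p$ changes neither $\pi_0$ nor $\pi_1$ (compare \cite[section 2]{FPZ}). The complement of the singular fibers is thus connected and fibers over a simply connected base, so $F$ is connected.

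Shrinking $D_p$ does not change the homotopy type of $X_p$. By continuity of \v Cech cohomology, $H^*(X_p)=\check H^*(V_p)$. For $j>0$ this gives $H^j(X_p)=H^j_c(V_p\setminus\{p\})$. So $H^j(X_p)=0$ for $j>d$, and $\dim H^d(X_p)$ is the number of components of $V_p\setminus\{p\}$.

Suppose that $V_p=\{p\}$. Then $X_p$ is acyclic and $\partial X_p$ is a homology sphere of dimension at least $2n-1$. The bundle projection $\partial X_p\to S^{n-1}$ is then rationally null-homotopic. Hence $F$ has the rational homology of $\partial X_p\times\Omega S^{n-1}$, which is impossible for a compact manifold. So $V_p$ contains a regular point, and $f$ has a section over $D_p$.

The section gives $\pi_1(F)\cong\pi_1(X_p\setminus V_p)\cong\pi_1(X_p)$, and (1) follows by van Kampen's theorem. The section meets $F$ once, so $H_d(F)\to H_d(X_p)$ is injective, and $H_j(X_p,F)=0$ for $j>d$. Split $\partial X_p$ into the preimages of two hemispheres. Lefschetz duality gives $H_j(X_p,F)\cong H^{m-j}(X_p,F)$, which proves (2).

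For (3), take a small ball around $p$ which does not contain $V_p$ and whose boundary is transverse to $V_p$. Let $T$ be the component of $p$ in its intersection with $X_p$. For $D_p$ small, Ehresmann's theorem trivializes the closure of $X_p\setminus T$. The last assertion is excision.
\end{proof}

In particular $H_j(M,F)=0$ for $j<n$, over every field and hence over $\Z$. So $H^j(M)\cong H^j(F)$ for $j\leq n-2$. Define the spaces of \emph{vanishing hypersurfaces}
\[\cV_p(\K)=\ker\big(H_{d-1}(F)\to H_{d-1}(X_p)\big),\]
\[\cV(f;\K)=\ker\big(H_{d-1}(F)\to H_{d-1}(X)\big)=\sum_p\cV_p(\K).\]

\begin{lemma}\label{ranks}
We have $\dim\cV(f;\Q)\leq|C(f)|\cdot\dim\cV(f;\Z/2)$.
\end{lemma}
\begin{proof}
The exact sequence of the pair gives
\[\dim\cV_p(\K)=\dim H_d(X_p,F)-\dim H_d(X_p)+1.\]
By Lemma \ref{basic}(2) and universal coefficients, $\dim\cV_p(\Q)\leq\dim\cV_p(\Z/2)\leq\dim\cV(f;\Z/2)$. Now sum over $p$.
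\end{proof}

\begin{lemma}\label{cup}
If $d\leq 2n-2$ and $u=0$ in $H^n(M;\K)$, then the cup product $H^1(M)\otimes H^n(M)\to H^{n+1}(M)$ is zero.
\end{lemma}
\begin{proof}
Let $t\in H^1(M)$ and $v\in H^n(M)$. Every class of $H^{d-n}(F)$ extends to $M$, and $[F]=0$ in $H_d(M)$. Duality in $F$ gives $v|_F=0$, so $v|_X$ comes from $H^n(X,F)$. By Lemma \ref{basic}(3), $t$ acts trivially on $H^*(X,F)$. Thus $tv|_X=0$, and $tv$ comes from $H^{n+1}(M,X)=H^1(F)=H^1(M)$. This means that $tv=t'u$ for some $t'$, so $tv=0$.
\end{proof}

Let $\cF$ be the homotopy fiber of $f$. Since $D$ is contractible we may regard $X$ as a subspace of $\cF$. For a chain complex, $[r]$ denotes the shift which raises degrees by $r$.

\begin{lemma}\label{hofib}
With local coefficients coming from $M$, the complexes $C_*(\cF,X)$ and $C_*(\cF,F)[n-1]$ are quasi-isomorphic. In particular $H_j(\cF,X)=0$ for $j\leq 2n-2$.
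\end{lemma}
\begin{proof}
Let $\mathcal E\to S^n$ be the path fibration associated with $f$, so that $\mathcal E|_D\simeq\cF$. Over the complementary disk, $(\mathcal E,M)$ is equivalent to a product with fiber $(\cF,F)$. By excision, the map $C_*(M,X)\to C_*(\mathcal E,\mathcal E|_D)$ has cone $C_*(\cF,F)[n]$. Since $M\to\mathcal E$ is a homotopy equivalence, this cone is also $C_*(\cF,X)[1]$. The sequence of the triple $(\cF,X,F)$ now shows, by induction on $j$, that $H_j(\cF,F)=0$ for $j<n$. The last assertion follows.
\end{proof}

\subsection{Proof of Proposition \ref{spheres}}
Suppose that $f:S^m\to S^n$ has finitely many critical points. Since $1\leq d-n+1\leq n-2$, we have $H_{n-1}(F)\cong H^{d-n+1}(F)\cong H^{d-n+1}(S^m)=0$. Hence $H_{n-1}(X)=0$. Then $H_n(S^m)=0$ surjects onto $H_n(S^m,X)=\K$, which is absurd. \qed

\subsection{Proof of Theorem \ref{exact}}
Write $M=M_k$. By Lemma \ref{ranks} it is enough to show that every $f:M\to S^n$ with finitely many critical points satisfies
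\begin{equation}\label{goal}
\dim\cV(f;\Q)=k,\qquad \dim\cV(f;\Z/2)\leq 1.
\end{equation}

Let $F_k$ and $u_k$ be the regular fiber and the class $u$ of $f_k$. A push-off of $s_1^+$ is a section of $f_k$, so $u_k$ is non-zero over every field. The belt spheres of the $0$-surgeries form a basis $\{\sigma_l\}$ of $H_{d-1}(F_k)$. For $y\in\partial D_\alpha$, the sphere $\partial\Delta_y$ lies in the ball of Lemma \ref{model} and surrounds exactly the points $s_l^{\epsilon_{l\alpha}}(y)$. Consequently
\begin{equation}\label{columns}
\sum_{l=1}^k\epsilon_{l\alpha}\sigma_l\in\cV(f_k;\K),\qquad 1\leq\alpha\leq k.
\end{equation}

\emph{The case $d=n$.} Up to homotopy, $f_k^{-1}(D_\alpha)$ is obtained from $F_k$ by coning off $\{1/4\leq|v|\leq 2\}\setminus\Int\Delta_y$. The sphere $|v|=1/4$ bounds a ball in $F_k$, so the classes \eqref{columns} span $\cV(f_k;\K)$. Thus $f_k$ satisfies \eqref{goal}.

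For any $f$ with $u\neq 0$ over $\K$, the map $H_n(M)\to H_n(M,X)$ is onto. So
\[H_{n-1}(M)=H_{n-1}(X)=H_{n-1}(F)/\cV(f;\K).\]
Since $H_{n-1}(F)\cong H^1(M)$, the dimension of $\cV(f;\K)$ is the same for all such $f$. For $f_k$ the formula shows that $\sigma_0$ survives in $H_{n-1}(M)$. Dually, multiplication by $u_k$ is non-zero on $H^1(M)$. By Lemma \ref{cup}, every $f$ has $u\neq 0$ over every field. This proves \eqref{goal}.

\emph{The case $n<d\leq 2n-2$.} Here $\cV(f_k;\Q)=H_{d-1}(F_k;\Q)=\Q^k$ by \eqref{columns}. We need two facts about $M$.

(a) \emph{$H^{2n-1}(M;\Q)=0$ and $H^n(M;\Z)=\Z u_k$.} For $2\leq j\leq n-1$ the group $H_j(M;\Z)$ is a quotient of $H_j(F_k;\Z)=0$. Taking $j=d-n+1$ gives the first claim by duality. Taking $j=n-1$ shows that $H^n(M;\Z)$ is torsion free. As $u_k$ is primitive, it remains to see that $\dim H_n(M;\Q)\leq 1$.

The manifold $M_k^+$ comes from $S^d\times S^n$ by $k$ surgeries on null-homotopic $(n-1)$-spheres, so $H_n(M_k^+;\Q)=\Q^{k+1}$. The classes $[s_l^+]-[s_l^-]$ are independent, because their intersection numbers with the belt spheres of these surgeries form the matrix $(\epsilon_{l\alpha})$. So the trace $J$ of the fiberwise $0$-surgeries has $H_n(J;\Q)=\Q$. Now $H_{n+1}(J,M)$ vanishes unless $d=n+1$. In that case its image in $H_n(M;\Q)$ is spanned by the $\sigma_l$, which are zero there. Hence $H_n(M;\Q)$ embeds in $H_n(J;\Q)$.

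(b) \emph{The kernel of multiplication by $u_k$ on $H^1(M;\Z/2)$ has dimension at most one.} Let $\varepsilon$ be the radius of the balls removed in the $0$-surgeries. Given $l\neq l'$, push the four sections $s_l^\pm,s_{l'}^\pm$ by $\varepsilon$ in the direction of the first coordinate $w_1$ of $w$. Over each $D_\alpha$ exactly two of them lie in $\Delta_y$. Join these two by an arc in $\Delta_y$ which is translated with $y$, and join the other two by a fixed arc in $\{|v|>2\}$. Take both arcs at the level $w_1=\varepsilon$.

The arcs over the spheres $\partial D_\alpha$, together with the four sections over the complement of the disks, form an $n$-cycle modulo $2$ in $\{w_1\geq\varepsilon\}\times(S^n\setminus\bigcup\Int D_\alpha)$. This space has no homology in degree $n$, so the cycle bounds a chain there. Add to this chain the arcs over the disks $D_\alpha$, and two cylinders $I\times S^n$ running along the tubes $l$ and $l'$. We get an $(n+1)$-cycle in $M$. Its intersection with $F_k$ passes once along the tubes $l$ and $l'$, and along no other. So a class annihilated by $u_k$ takes the same value on all the standard generators of $H_1(F_k;\Z/2)$, which proves (b).

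Now let $f$ be arbitrary. By (a), $u=\lambda u_k$ for some $\lambda\in\Z$. If $k\geq 2$, then $\lambda$ is odd by (b) and Lemma \ref{cup}. The map $H_{d-1}(F)\to H_{d-1}(M)$ vanishes on $\cV(f;\K)$, and it is Poincar\'e dual to multiplication by $u$ on $H^1(M)$. Hence (b) gives $\dim\cV(f;\Z/2)\leq 1$. For $k=1$ this inequality is trivial.

By Lemma \ref{hofib}, $\cV(f;\Q)$ is the kernel of $H_{d-1}(F)\to H_{d-1}(\cF)$. Identify $H_{d-1}(F)=H_{m-1}(M,X)$ with $H_{m-1}(M)$, by the map dual to $H^1(M)\cong H^1(F)$. The Wang sequence then identifies $\cV(f;\Q)$ with the image of $H_{m-1}(\cF;\Q)\to H_{m-1}(M;\Q)$. This image depends only on the homotopy class of $f$ as a map to the rationalization of $S^n$. It can only grow when $f$ is composed with a self-map of the sphere. By (a), $f$ is rationally homotopic to $f_k$ followed by a map of degree $\lambda$. The image is everything for $f_k$, hence also for $f$. This proves \eqref{goal}. \qed

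\section{Proofs of Proposition \ref{surgery} and Theorem \ref{high}}

\subsection{Proof of Proposition \ref{surgery}}\label{reduction}
We use the following case of Wall's classification of stable thickenings \cite{Wall}: two thickenings (parallelizable, as above) of a connected $i$-complex which have the same dimension $c\geq\max(6,2i+1)$ are diffeomorphic.

\begin{lemma}\label{thick}
Let $C^c$ be a thickening of a connected complex $Y$ of dimension $i\geq 1$, with $c\geq 2+i(n-1)$. Let $Y'$ be the $(i-1)$-skeleton of $Y$ if $i\geq 2$, and a pair of points if $i=1$. There are a thickening $B'$ of $Y'$ of dimension $c-n-1$ and framed embedded spheres $S_\alpha^{i-1}\subset\Int B'$, not necessarily disjoint, with the following property. For $B=B'\times I$, the manifold $C$ is obtained from $B\times D^n$ by attaching $i$-handles along the spheres
\[S_\alpha\times\{-1\}\times\{y_\alpha\}.\]
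Here the $y_\alpha$ are distinct, $|y_\alpha|<1/4$, and the framing is that of $S_\alpha$ followed by the standard frame of $\R^n$.
\end{lemma}
\begin{proof}
If $i=1$, then $C$ is an orientable handlebody of some genus $\beta$. Take for $B'$ two disks, and for the $S_\alpha$ take $\beta+1$ copies of the pair of their centers, all with the same framing.

Let $i\geq 2$ and put $\nu=c-n-1$, so that $\nu\geq 2(i-1)\geq i$. A generic simplexwise linear map $Y\to\R^\nu$ embeds each simplex and is locally injective on $Y'$. Let $B'$ be the induced regular neighborhood of $Y'$, which immerses in $\R^\nu$. In each $i$-simplex choose a smooth convex hypersurface close to the boundary. It lifts to an embedded sphere $S_\alpha\subset B'$. Frame it by its normal within the simplex and by constant vectors normal to the simplex.

Attaching handles as stated gives a manifold simple homotopy equivalent to $Y$. The immersion $B'\times I\times D^n\to\R^c$ extends over each handle. Indeed, send the core to a cap in $\Pi\times(-\infty,-1]\times\{y_\alpha\}$, where $\Pi$ is the affine span of the simplex. The normal of the cap in this half-space, together with the constant vectors, extends the framing. So the manifold is parallelizable, and Wall's theorem identifies it with $C$.
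\end{proof}

\begin{lemma}\label{step}
Let $f$ be admissible and let $C$, as in Lemma \ref{thick}, be in good position in $M$. By modifications inside $\cU$ one obtains an admissible map $M''\to S^n$ for which $C_1=B\times I$ is in good position and $M''_{C_1}\cong M_C$.
\end{lemma}
\begin{proof}
\emph{Step 1: surgeries in single fibers.} Put $C'=B\times D^n\subset C$. Let $C''\subset\Int C'$ be the product of a slightly smaller copy of $B'$ with $[-\frac12,\frac12]\times\frac12D^n$. Prolong the core of the $\alpha$-th handle along $S_\alpha\times[-1,-\frac12]\times\{y_\alpha\}$ to a cell $\kappa_\alpha$, and put $K=C''\cup\bigcup\kappa_\alpha$. If $\widehat C$ is $C$ with an open outer collar, then $\widehat C\setminus K\cong\partial C\times\R$. We may thus identify
\[\partial C\times\R^{d-c+1}=U,\qquad\text{where } U=(\widehat C\setminus K)\times\R^{d-c}.\]

Near $\Int\kappa_\alpha\times 0$ we have coordinates $(z,v,w)$ on $\widehat C\times\R^{d-c}$. The coordinate $z\in\R^{c-n-i}$ comes from the framing of $S_\alpha$, and $v$ is the $D^n$-coordinate centered at $y_\alpha$. The coordinate $w$ lies in $\Int\kappa_\alpha\times\R^{d-c}\cong\R^i\times\R^{d-c}$, and is chosen so that $|w|\leq 1/4$ on the core of the handle. In these coordinates $U=\{(z,v)\neq 0\}$. The projection $C'\to D^n$ extends to a map $\psi:C\to\R^n=E$ which equals $y_\alpha+v$ near $\kappa_\alpha$.

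Rescale $z$, $v$ and $y-y_\alpha$ by one large factor, and apply Lemma \ref{model} for each $\alpha$. We get an admissible map $M'\to S^n$. The graph of $\psi$ over $C\setminus\Int C'$ meets each box $\mathcal B$ only inside the handle $\mathcal H_1$. It is therefore embedded in $M'$, with the framing given by $\R^{d-c}\times\R^n$. Its inner end is a framed copy of $\partial C'$, and we claim that
\begin{equation}\label{stages}
M'_{C'}\cong M_C.
\end{equation}
To see this, deform $\psi$ through maps $\psi_s$ equal to $y_\alpha+sv$ near $\kappa_\alpha$, while replacing $\mathcal H_1$ by $\mathcal H_s$. By the isotopy of section \ref{local}, this does not change $M'$ or the framed submanifold, up to diffeomorphism. For $s=0$, the shear $y\mapsto y-\psi_0$ reduces us to the zero map. Now $C\setminus\Int C'$ is a collar of $\partial C$ with the duals of the $i$-handles attached, and $M'$ is obtained by surgery on their attaching spheres. So \eqref{stages} just says that $C\times D^{m-c+1}$ can be attached in two stages, first these dual handles and then $C'\times D^{m-c+1}$.

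\emph{Step 2: a horizontal embedding.} Let $\widetilde B$ be $B$ with a thin outer collar, and let $D^r\subset\R^n\times\R^{d-c}$ be a small disk, where $r=d-c+n$. For $y$ in a neighborhood of $D^n\subset E$ define embeddings
\[\iota_y:\widetilde B\times D^r\to\widehat C\times\R^{d-c},\qquad \iota_y(x,v,w)=(x,y+v,w).\]
For $|y|$ close to $1$ the image lies in $U$. The family indexed by $S^{n-1}$ is null-homotopic among embeddings into $U$. Indeed, first shrink the factor $I$ of $B$ to $[\frac34,1]$, and then move $y$ linearly to $0$. Both deformations avoid $K$.

The resulting constant embedding can be isotoped into $O$. The map $U\to C$ is $(c-i-1)$-connected, $c-i-1>i$, and $O\to C$ has a right homotopy inverse. So the embedded spine $Y'$ can be homotoped into $O$. As $d\geq 2i+2$, general position turns the homotopy into an isotopy, and $\widetilde B\times D^r$ can be shrunk towards its spine.

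Use these deformations over $1\leq|y|\leq 2$, and the final embedding into $O$ over the rest of $D_+=S^n\setminus\Int D^n$. We obtain a horizontal embedding in $M'$ of a neighborhood of
\[\Theta=(\partial B\times S^n)\cup(B\times D_+)\]
in $\widetilde B\times D^r\times S^n$. Over $D^n$ this neighborhood is close to the graph of $\psi$, so it does lie in $M'$. On $\partial C'\subset\Theta$ we recover the embedding of Step 1. The two framings differ by a constant matrix, because $\partial_v=-\partial_y$ in the normal bundle of the graph.

\emph{Step 3: surgery in all fibers.} In every fiber replace $\partial B\times D^{r+1}$ by $B\times S^r$. This gives an admissible map $M''\to S^n$ with no new critical points. Over $D_+$ the operation is a product, and $\partial B$ already bounds a copy of $B$ in the fiber. The old and the new copies of $B$ form $\partial C_1$, framed in the fiber by $D^r$. The new copy extends horizontally over the whole sphere, and its inclusion in $C_1$ is a homotopy equivalence. So $C_1$ is in good position, over the disk $\Int D_+$.

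Consider the trace of the two surgeries leading from $M'$ to $M''_{C_1}$. It is obtained by attaching to $M'\times[-1,0]$ the product of $D^r$ with a regular neighborhood, in $\widetilde B\times S^n\times[0,\infty)$, of
\[(\partial B\times S^n\times[0,1])\cup(B\times S^n\times\{1\})\cup(B\times D_+\times[0,1]).\]
The first two terms give the fiberwise surgery, and the third gives the surgery along $C_1$. This set equals
\[(\Theta\times[0,1])\cup(B\times D^n\times\{1\}).\]
Here the first term only thickens the collar, and the second gives $C'\times D^{r+1}$, attached along the framed copy of $\partial C'$. Hence $M''_{C_1}\cong M'_{C'}$, and \eqref{stages} completes the proof.
\end{proof}

The manifold $C_1$ is a thickening of $Y'$ of dimension $c-(n-1)$. After $i$ applications of Lemma \ref{step} we are therefore reduced to a disjoint union of disks of dimension $c_0$. If $c_0\geq n$, Lemma \ref{model} with $j=c_0-n$ performs the remaining surgeries, which proves (1).

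If $c_0=2$ we stop there, with two circles left, and let $\widehat M$ be the last manifold $M''$. In the last step $B$ consists of two intervals. So $M''$ is obtained from $M'$ by two fiberwise $0$-surgeries, and each circle runs once along its own tube. By van Kampen's theorem $\pi_1(M'')=\pi_1(M')*\Z*\Z$, with the circles as generators of the last two factors. Finally \eqref{stages} presents $M_C$ as the result of surgery on two $n$-spheres in $M'$, so $\pi_1(M')=\pi_1(M_C)$. This proves (2). \qed

\subsection{The module of vanishing hypersurfaces}
From now on $M=M(g)$, and $f:M\to S^n$ is any smooth map with $k<\infty$ critical points. We keep the notation of sections \ref{Mg} and \ref{prelim}, and put
\[\Gamma=\pi_1(\Sigma_g),\qquad G=\pi_1(Z)=\Gamma\times\Z^{L-2},\qquad\Lambda=\Q[G].\]
The projection $\pi_1(M)\to\pi_1(Z\times N)\to G$ makes $\Lambda$ a local system on $M$. Let $\mathcal M$ be the image of $H_{d-1}(F;\Lambda)\to H_{d-1}(X;\Lambda)$.

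\begin{lemma}\label{presentation}
The $\Lambda$-module $\mathcal M$ has a presentation with two generators and at most $6k$ relations.
\end{lemma}
\begin{proof}
Write $\pi=\pi_1(M)=G'*\Z*\Z$, where $G'=\pi_1(Z\times N)$. We have $H^j(Z\times N;\Lambda)=H^j_c(\R^L\times N)=0$ for $j\leq 1$. So $H^0(G';\Lambda)=H^1(G';\Lambda)=0$, and
\[H_{d-1}(F;\Lambda)\cong H^1(F;\Lambda)=H^1(\pi;\Lambda)\cong\Lambda^2.\]
The relations are the images of the modules $H_d(X_p,F;\Lambda)=H_d(T,P;\Q)\otimes\Lambda$, in the notation of Lemma \ref{basic}(3). Fix a lift of $T$ to the $G$-cover. It is enough to prove that the image of $H_{d-1}(P;\Q)$ in $H_{d-1}(F;\Lambda)$ has dimension at most $6$ over $\Q$.

Every class in $H^1(F;\Lambda)$ extends to $M$, and so vanishes on $P$. Hence the map $H^1(P,\partial P)\to H^1(P)$, which factors through $H^1(F)$, is zero. By duality, $H_{d-1}(P)$ is spanned by the components of $\partial P=\partial Q$.

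The space $T$ is connected and its fundamental group maps trivially to $\pi_1(X_p)=\pi$. Therefore
\[\pi=\pi_1(X_p/T)=\pi_1(Q/\partial Q)\]
is the free product of the groups $\pi_1(U/\partial U)$, where $U$ runs over the components of $Q$. If $U$ has $r$ boundary components, its group has a free factor of rank $r-1$. If its group is trivial, then $\partial U$ is connected and $U$ lifts to the cover, so that $[\partial U]=0$ in $H_{d-1}(F;\Lambda)$. Every other $U$ contributes at least $\max(1,r-1)\geq r/2$ non-trivial free factors. The group $G'$ is the product of a surface group and a free abelian group, so it is freely indecomposable. By the theorems of Grushko and Kurosh, $\pi$ is a free product of at most three non-trivial groups. These other $U$ thus have at most six boundary components in all.
\end{proof}

\subsection{A finite dimensional module factoring through $\mathcal M$}
Let $\cF_A\subset\cF$ be the homotopy fiber of $f|_{Z\times A}$, using (P3). The $G$-cover of $Z\times A$ is homotopy equivalent to $S^b\vee S^n$. The algebra $H_*(\Omega S^n;\Q)=\Q[x]$, with $\deg x=n-1$, has dimension at most one in each degree. By the Serre spectral sequence, each $H_j(\cF_A;\Lambda)$ has dimension at most $3$ over $\Q$. Put $H'=H_{d-1}(\cF_A;\Lambda)$.

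\begin{lemma}\label{nonzero}
There is a homomorphism from $H_{d-1}(\cF;\Lambda)$ to a $\Lambda$-module $H$, with $\dim_\Q H\leq 6$, which is non-zero on the image of $H'$.
\end{lemma}
\begin{proof}
The trace of the surgeries in (P2) is obtained from $M$ by attaching two $2$-cells, so $f$ extends over it. We denote the extension by $f$ as well. Let $H$ be the homology of its homotopy fiber in degree $d-1$, with coefficients $\Lambda$. The trace is also obtained from $Z\times N$ by attaching $(m-1)$-cells, and $d-1\leq m-3$. Hence $H=H_{d-1}(\mathcal G;\Q)$, where $\mathcal G\to N$ is the homotopy fiber of $f$ restricted to a copy of $N$. As above $\dim H\leq 6$. The map $H'\to H$ is induced by the inclusion $\mathcal G|_A\subset\mathcal G$.

Suppose that we have $j=d-1-q(n-1)$ with $q\geq 0$, a map $\theta:S^j\to A$, and a framed sphere $S\subset N$ of codimension $j$, such that:
\begin{itemize}
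\item $f\circ\theta$ is null-homotopic;
\item the homotopy class of $f|_S$ has finite order;
\item the intersection number $\theta\cdot S$ is not zero.
\end{itemize}
Then $\theta^*\mathcal G\simeq S^j\times\Omega S^n$, and $[S^j]\times x^q$ defines a class in $H'$. The Gysin map $H\to H_{q(n-1)}(\mathcal G|_S;\Q)$ sends it to $\pm(\theta\cdot S)\,x^q$. This is non-zero, since $\mathcal G|_S$ is rationally a product.

It remains to find $\theta$ and $S$. By \eqref{num} we may use $j=b$. If $f|_{S^b}$ has finite order, take for $\theta$ a multiple of the inclusion of $S^b$, and take $S=S^a$. Here $f|_S$ is null-homotopic because $a<n$.

Otherwise, since $b>n$, Serre's finiteness theorem shows that $n$ is even and $b=2n-1$. If $f|_{S^n}$ has non-zero degree, then $f$ has infinite order on the Whitehead square of $S^n$. Take for $\theta$ a suitable combination of this square with a non-zero multiple of $S^b$, and again $S=S^a$. If $f|_{S^n}$ has degree zero, take $j=n=b-(n-1)$, the inclusion $\theta$ of $S^n$, and $S=S^e$. In this case $n\geq 4$ and $e=n-1+a$, so $n<2n-3\leq e\leq 2n-2$ and $\pi_e(S^n)$ is finite.
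\end{proof}

The next lemma is the reason for the choice of $L$. Its proof uses an analogue of the James filtration of $\Omega S^n$ \cite{James}, and a length argument in the spirit of the class inequality of \cite{ABI}.

\begin{lemma}\label{lift}
The homomorphism $H'\to H_{d-1}(\cF;\Lambda)$ factors through $\mathcal M$ as a map of $\Lambda$-modules.
\end{lemma}
\begin{proof}
We work in the derived category of $\Lambda$-modules, and all chains have coefficients $\Lambda$. By Lemma \ref{basic}, $C_*(X,F)$ is equivalent to $\Phi=H_*(X,F;\Q)\otimes\Lambda$. This is a finitely generated free module in degrees between $n$ and $d$, with zero differential. For $\mathsf E=C_*(\cF,F)$, Lemma \ref{hofib} gives an exact triangle
\[\Phi\longrightarrow\mathsf E\longrightarrow\mathsf E[n-1].\]

Put $\mathsf C^0=C_*(F)$ and $\Phi^q=\Phi[(q-1)(n-1)]$ for $q\geq 1$. Suppose that $\mathsf C^{q-1}\to C_*(\cF)$ has been constructed, with cone $\mathsf E[(q-1)(n-1)]$. The map from $\Phi^q$ to this cone prescribes how to attach free generators. We get $\mathsf C^q=\mathsf C^{q-1}\oplus\Phi^q$ with
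\[\partial\Phi^q\subset\mathsf C^{q-1},\]
and a map $\mathsf C^q\to C_*(\cF)$ with cone $\mathsf E[q(n-1)]$. The union $\mathsf C$ of the $\mathsf C^q$ is equivalent to $C_*(\cF)$, and $\mathsf C^1$ is equivalent to $C_*(X)$.

Let $\mathsf C'\subset\mathsf C$ be the sum of $\mathsf C^0$ and, for each $q\geq 1$, the part of $\Phi^q$ of degree at least $d-1+q$. Since $\partial$ lowers $q$, this is a subcomplex. It agrees with $\mathsf C^0$ in degrees at most $d-1$ and with $\mathsf C^1$ in degree $d$. Hence
\[H_{d-1}(\mathsf C')=\mathcal M.\]
A generator of $\Phi^q$ which is not in $\mathsf C'$ has a degree $j$ with
\[n+(q-1)(n-1)\leq j\leq d-2+q.\]
This forces $(q-1)(n-2)<d-n$, so $q\leq L$ by \eqref{num}. Thus $\mathsf C/\mathsf C'$ is a finite complex of free modules in degrees at most $d+L-2$.

Let $\mathsf D\to C_*(\cF_A)$ be the truncation which has the same homology in degrees at least $d-1$ and none below. If $V$ is a $\Lambda$-module of finite dimension over $\Q$, then $V^*\otimes\Lambda$ is free, so
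\[\operatorname{Ext}^i_\Lambda(V,\Lambda)=H^i(G;V^*\otimes\Lambda)\cong H^i_c(\R^L;\Q)^{\dim V}=0\qquad\text{for } i<L.\]
The universal coefficient spectral sequence now gives $\operatorname{Hom}(\mathsf D,\Lambda[j])=0$ for $j\leq d+L-2$. Therefore $\operatorname{Hom}(\mathsf D,\mathsf C/\mathsf C')=0$, and $\mathsf D\to\mathsf C$ lifts to $\mathsf C'$. Taking homology in degree $d-1$ proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{high}}
The finiteness of $\varphi_c$ is (P1). By Lemmas \ref{nonzero} and \ref{lift} we have maps of $\Lambda$-modules $H'\to\mathcal M\to H$ with non-zero composition.

Let $R=\Q[\Z^{L-2}]$, and let $\overline R$ be its image in $\operatorname{End}_\Q H'\times\operatorname{End}_\Q H$. Then $\dim\overline R\leq 9+36=45$, and $H'\to H$ factors through $\overline{\mathcal M}=\mathcal M\otimes_R\overline R$. By Lemma \ref{presentation}, the $\Q[\Gamma]$-module $\overline{\mathcal M}$ has a presentation with at most $45\cdot 6k$ relations. So
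\[\dim H_1(\Gamma;\overline{\mathcal M})\leq 270k.\]

On the other hand, let $H''\neq 0$ be the image of $H'$ in $H$. The Euler characteristic of $\Sigma_g$ gives $\dim H_1(\Gamma;H'')\geq 2g-2$. The cokernel of $H_1(\Gamma;H')\to H_1(\Gamma;H'')$ embeds in $H_0(\Gamma;\ker(H'\to H''))$, which has dimension at most $2$. The kernel of $H_1(\Gamma;H'')\to H_1(\Gamma;H)$ is a quotient of $H_2(\Gamma;H/H'')$, which has dimension at most $5$. So the map $H_1(\Gamma;H')\to H_1(\Gamma;H)$ has rank at least $2g-9$. It factors through $H_1(\Gamma;\overline{\mathcal M})$, whence $2g-9\leq 270k$. This proves Theorem \ref{high}, and with it Theorem \ref{main}. \qed

\end{document}
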